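\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TCR}[1]{\mathrm{TCR}(#1)^{\phi\Z/2}}
\newcommand{\THR}[1]{\mathrm{THR}(#1)^{\phi\Z/2}}
\newcommand{\bpi}{\overline{\pi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\title{A Bockstein computation of the geometric fixed points of the real
topological cyclic homology of $\Z/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

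\begin{document}
\maketitle

\section*{Abstract}

We determine every homotopy group of $\TCR{\Z/4}$ by reducing the equaliser
formula of Dotto, Moi and Patchkoria modulo $2$ and computing a Bockstein. The
proof needs no computer and leaves no extension problems. It recovers, in
sharper form, Read's theorems on the growth of these groups and on the
non-abelian derived functors of $M\mapsto(M\otimes_{\Z/4}M)^{C_2}$, as well as
his application to $L$-theory. Read's values for the homotopy groups in degrees
$1$ to $5$ turn out to be incorrect. We locate the error and correct them; for
example $\pi_1$ is $\Z/2$, not $(\Z/2)^2$.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Real topological cyclic homology approximates the real algebraic $K$-theory of
a ring, and its geometric fixed points are closely tied to $L$-theory. We work
at the prime $2$, with commutative rings carrying the trivial involution. Dotto,
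Moi and Patchkoria \cite{DMP} construct a fibre sequence
\begin{equation}\label{eq:fib}
\TCR{A}\longrightarrow(\THR{A})^{C_2}\xrightarrow{\ r-f\ }\THR{A},
\end{equation}
and evaluate it for $\Z$ and for perfect fields of characteristic $2$, among
other rings.

The case $A=\Z/4$ was taken up by Read \cite{Read}. He decomposes the terms of
\eqref{eq:fib} and expresses the difficult summands as non-abelian derived
functors. He evaluates these by computer up to degree $6$, and deduces a
description of $\pi_i\TCR{\Z/4}$ for $i\le5$, up to extensions. A separate
argument, using stable derived functors and several long exact sequences, bounds
the orders of the groups in all degrees. We replace both arguments by one
calculation, whose outcome is the following.

\begin{introtheorem}\label{thm:main}
The group $\pi_i\TCR{\Z/4}$ vanishes for $i<-1$. For $i\ge-1$ put
$h=\lceil i/2\rceil$. Then
\[
\pi_i\TCR{\Z/4}\cong
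\begin{cases}
(\Z/4)^{h+1}\oplus(\Z/2)^{h(h-1)/2}&\text{if }i\equiv0\bmod4,\\
(\Z/2)^{h(h+1)/2}&\text{if }i\equiv1,2\bmod4,\\
(\Z/2)^{h(h+1)/2+1}&\text{if }i\equiv3\bmod4.
\end{cases}
\]
\end{introtheorem}

This contradicts part of Read's low degree theorem
\cite[Theorems 2.22 and 2.30]{Read}:
\[
\begin{array}{ccc}
i&\pi_i\TCR{\Z/4}&\text{order stated by Read}\\ \hline
-1&\Z/2&2\\
0&\Z/4&2^2\\
1&\Z/2&2^2\\
2&\Z/2&2^3\\
3&(\Z/2)^4&2^6\\
4&(\Z/4)^3\oplus\Z/2&2^{12}\\
5&(\Z/2)^6&2^{19}
\end{array}
\]
Thus that theorem is false as stated in degrees $1$ to $5$, and
Theorem~\ref{thm:main} is its corrected form. The error lies in Read's formula
for $r$, which we refute in Remark~\ref{rem:error} by a connectivity argument.
His other assertions about these groups survive: they vanish below degree $-1$,
they are killed by $4$, and $\pi_1\not\cong\pi_5$.

Here is the idea of the proof. Over $\mathbb F_2$ the middle term of
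\eqref{eq:fib} has an evident basis in homotopy, on which $f$ and $r$ are
jointly injective. To pass to $\Z/4$ we need its Bockstein, and by injectivity
it is enough to know the Bocksteins on the targets of $f$ and $r$. The first is
given by the Leibniz rule. The second is forced for degree reasons, because it
has to preserve the image of $r$ (Proposition~\ref{prop:key}).

In Section~\ref{sec:groups} we use this to compute the Dold--Puppe derived
functors \cite{DP} of $\Gamma(M)=(M\otimes_{\Z/4}M)^{C_2}$. The answer contains
\cite[Theorem 3.16]{Read}, and settles the cases $i\equiv0,1\bmod4$ in which
two possibilities were left open there.

\begin{introtheorem}\label{thm:derived}
The $i$th derived functor of type $n$ of $\Gamma$ satisfies
\[
L_i^{(n)}\Gamma(\Z/2)\cong
\begin{cases}
0&\text{if }i<n,\\
(\Z/2)^{i-n+1}&\text{if }n\le i<2n,\\
\Z/4\oplus(\Z/2)^{i/2}&\text{if }i\ge2n,\ i\equiv0\bmod4,\\
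(\Z/2)^{i/2+1}&\text{if }i\ge2n,\ i\equiv2\bmod4,\\
(\Z/2)^{(i+3)/2}&\text{if }i\ge2n,\ i\text{ odd}.
\end{cases}
\]
\end{introtheorem}

Read's growth theorem \cite[Theorem 3.19]{Read} places the base $2$ logarithm
of the order of $\pi_i\TCR{\Z/4}$ between $(i-1)(i+1)/8$ and $(i+2)(9i+20)/8$.
In Section~\ref{sec:growth} we improve both bounds and find the leading term.

\begin{introcorollary}\label{cor:growth}
For all $i\ge0$,
\[
\frac{i(i+2)}8\le\log_2\bigl|\pi_i\TCR{\Z/4}\bigr|\le\frac{(i+3)(i+5)}8.
\]
\end{introcorollary}

The strategy of splitting $(H\underline A)^{\phi C_2}$ and treating diagonal
and off-diagonal summands separately comes from \cite[Section 4]{DMP}, as does
the computation for $\mathbb F_2$. The splitting for $\Z/4$ and the link with
derived functors are due to Read. His observation that a certain diagonal
tensor is a cycle, in the proof of \cite[Lemma 2.19]{Read}, is a simplicial
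precursor of Proposition~\ref{prop:key}. We assume no result of \cite{Read}.
The inputs to the three statements above are the sequence \eqref{eq:fib} and
the standard facts recalled in Section~\ref{sec:prelim}.

\subsection*{Relation to \texorpdfstring{$L$}{L}-theory}
\addcontentsline{toc}{subsection}{Relation to \texorpdfstring{$L$}{L}-theory}

Write $L^q$, $L^{gs}$ and $L^s$ for quadratic, genuine symmetric and symmetric
$L$-theory. Harpaz, Nikolaus and Shah have announced a cofibre sequence
\begin{equation}\label{eq:HNS}
L^q(A)\longrightarrow L^{gs}(A)\longrightarrow\TCR{A};
\end{equation}
see the introductions of \cite{DMP} and \cite{Read}. Read uses it to answer a
question of Calm\`es et al., showing that $L_i^{gs}(\Z/4)\to L_i^s(\Z/4)$ fails
to be an isomorphism for some $0\le i\le5$ and for all large $i$. The same
input, which we use nowhere else, now gives a stronger statement.

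\begin{introcorollary}
Assume \eqref{eq:HNS} for $A=\Z/4$. Then each residue class modulo $4$ contains
at most one $i\ge0$ for which $L_i^{gs}(\Z/4)\to L_i^s(\Z/4)$ is an
isomorphism.
\end{introcorollary}
\begin{proof}
Quadratic $L$-groups are unchanged on dividing by a nilpotent ideal
\cite{Wall}, so $L_i^q(\Z/4)\cong L_i^q(\mathbb F_2)$ has order at most $2$.
The orders of $L_i^{gs}(\Z/4)$ and $\pi_i\TCR{\Z/4}$ therefore differ by a
factor of at most $2$. By Theorem~\ref{thm:main}, replacing $i\ge0$ by $i+4$
multiplies the latter order by at least $8$, so it strictly increases the
former. But $L_i^s(\Z/4)$ is $4$-periodic in $i$.
\end{proof}

\section{Preliminaries and conventions}\label{sec:prelim}

Throughout, $R=\Z/4$ and $k=\Z/2$. We identify a ring with its
Eilenberg--MacLane spectrum, and its module spectra with chain complexes.
Tensor products of module spectra are derived.

\subsection{The equaliser formula}

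Let $N$ be the norm from spectra to genuine $C_2$-spectra. It is symmetric
monoidal, preserves sifted colimits, obeys a distributive law for sums, and
satisfies $(NX)^{\phi C_2}\simeq X$ and $NS^j\simeq S^{j\rho}$, where $\rho$ is
the regular representation \cite[Appendices A and B]{HHR}.

For a commutative ring $A$, let $H\underline A$ represent the constant Mackey
functor, and put $\Phi_A=(H\underline A)^{\phi C_2}$. Then $\pi_0\Phi_A=A/2$,
the cokernel of the transfer, and $\pi_*\Phi_k=k[w]$ with $|w|=1$
\cite[Section 6]{HK}. The multiplication $NA\to H\underline A$ induces a ring
map $A\to\Phi_A$ on geometric fixed points. This defines the \emph{Frobenius}
module structure on $\Phi_A$. For an $A$-module $X$ set
\[
Q_A(X)=H\underline A\otimes_{NA}NX.
\]
We denote its genuine fixed points, underlying spectrum and geometric fixed
points by
\[
F_A(X)=Q_A(X)^{C_2},\qquad G_A(X)=X\otimes_AX,\qquad P_A(X)=\Phi_A\otimes_AX,
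\]
where the last tensor product uses the Frobenius structure. There are natural
maps $f\colon F_A\to G_A$ (restriction), $r\colon F_A\to P_A$ (the canonical
map) and $\tr\colon G_A\to F_A$ (transfer). They satisfy $r\tr=0$ and
$f\tr=1+\tau$, where $\tau$ swaps the factors. The fibre of $r$ is
$G_A(X)_{hC_2}$. The properties of $N$ give
\begin{equation}\label{eq:sum}
\begin{aligned}
Q_A(\Sigma^jA)&\simeq\Sigma^{j\rho}H\underline A,\\
Q_A\Bigl(\bigoplus_sX_s\Bigr)&\simeq\bigoplus_sQ_A(X_s)\oplus
\bigoplus_{s<t}(C_2)_+\otimes(X_s\otimes_AX_t).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem A and Section 1.2]{DMP}}]\label{thm:DMP}
Give $\Phi_A$ the Frobenius structure. Then $\THR{A}\simeq Q_A(\Phi_A)$, and
$\TCR{A}$ is equivalent, naturally in $A$, to the fibre of
\[
r-f\colon F_A(\Phi_A)\longrightarrow\Phi_A\otimes_A\Phi_A.
\]
\end{theorem}

Since $Q_A(X)$ is an $H\underline A$-module, the spectra $F_A(X)$, $G_A(X)$ and
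$P_A(X)$ are modules over $(H\underline A)^{C_2}=A$, and $f$ and $r$ are
linear. We call these the \emph{standard} structures. On $G_A(X)$ this is the
usual structure. On $P_A(A)=\Phi_A$ it should not be confused with the
Frobenius structure, and accordingly we treat $r-f$ only as a map of spectra.
When $A=R$ we omit the subscript.

\subsection{Reduction modulo 2}

For a connective $R$-module $Y$ write $\overline Y=k\otimes_RY$ and
$\bpi_*Y=\pi_*\overline Y$. The extension $0\to k\to R\to k\to0$ yields a
natural exact sequence
\begin{equation}\label{eq:bock}
\bpi_{i+1}Y\xrightarrow{\beta_{i+1}}\bpi_iY\xrightarrow{\ \iota\ }\pi_iY
\xrightarrow{\ p\ }\bpi_iY\xrightarrow{\ \beta_i\ }\bpi_{i-1}Y,
\qquad\iota p=2.
\end{equation}
We call $p$ the reduction and $\beta$ the Bockstein. If the groups are finite,
then
\begin{equation}\label{eq:order}
|\pi_iY|=|\ker\beta_i|\cdot|\coker\beta_{i+1}|,\qquad
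2\pi_iY\cong\operatorname{im}(\ker\beta_i\to\coker\beta_{i+1}),
\end{equation}
and these two data determine the $\Z/4$-module $\pi_iY$.

If $Y$ is a complex of free modules and $dx=2y$, then $\beta[x]=[y]$. Hence
$\beta$ satisfies the Leibniz rule for $R$-bilinear pairings. Its square need
not vanish. For example $X_n:=\Sigma^nk$ is resolved by
$\cdots\xrightarrow{2}R\xrightarrow{2}R$, ending in degree $n$. So
$\bpi_*X_n$ has a basis $e_j$, $j\ge n$, with $|e_j|=j$ and
$\beta e_j=e_{j-1}$, where $e_{n-1}=0$.

\begin{lemma}\label{lem:base}
For an $R$-module $X$, the standard structures satisfy
\[
\overline{F(X)}\simeq F_k(\overline X),\qquad
\overline{G(X)}\simeq G_k(\overline X),\qquad
\overline{P(X)}\simeq P_k(\overline X).
\]
These equivalences respect $f$, $r$ and the action of
$\overline{P(R)}\simeq\Phi_k$, and they identify $p$ with the map induced by
$R\to k$.
\end{lemma}
\begin{proof}
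An $H\underline R$-module can be tensored with a module over
$R=(H\underline R)^{C_2}$. The fixed point, underlying and geometric fixed
point functors are lax monoidal and preserve colimits, so they commute with
this operation. The first two then show that the ring map
$k\otimes_RH\underline R\to H\underline k$ is an equivalence. Since
$N\overline X\simeq Nk\otimes_{NR}NX$, we get
\[
Q_k(\overline X)\simeq H\underline k\otimes_{H\underline R}Q(X)
\simeq k\otimes_RQ(X).
\]
Now apply the three functors.
\end{proof}

\section{The homotopy of \texorpdfstring{$\TCR{\Z/4}$}{the geometric fixed points}}

We first compute the Bockstein and use it to split $\Phi$. We then find the
homotopy groups of the two terms in Theorem~\ref{thm:DMP}, and finally the
kernel and cokernel of $r-f$.

\subsection{The Bockstein and the decomposition}\label{sec:decomp}

\begin{lemma}\label{lem:field}
Let $Z$ be a connective $k$-module, and choose an ordered homogeneous basis of
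$V=\pi_*Z$. Then $\pi_*G_k(Z)=V\otimes V$ and $\pi_*P_k(Z)=k[w]\otimes V$. As
$u,v$ range over the chosen basis, the classes
\[
t(u,v)=\tr(u\otimes v)\quad(u<v)
\]
together with classes $c_m(v)$ of degree $|v|+m$, for $0\le m\le|v|$, form a
basis of $\pi_*F_k(Z)$. They satisfy
\begin{align*}
r\,t(u,v)&=0,& f\,t(u,v)&=u\otimes v+v\otimes u,\\
r\,c_m(v)&=w^mv,& f\,c_m(v)&=
\begin{cases}v\otimes v&\text{if }m=|v|,\\0&\text{if }m<|v|.\end{cases}
\end{align*}
In particular $(f,r)$ is injective on homotopy groups.
\end{lemma}
\begin{proof}
The basis splits $Z$ into shifts of $k$, so by \eqref{eq:sum} it suffices to
treat $Z=\Sigma^jk$. Then $\pi_*F_k(Z)$ is the reduced Bredon homology of
$S^{j\rho}$. This sphere has a fixed cell in dimension $j$ and one free orbit
of cells in each dimension $j+1,\dots,2j$. The cellular differentials are
multiples of $2$, so the homology is $k$ in degrees $j,\dots,2j$ and zero
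elsewhere. The top class is the sum of the top cells, and restricts to the
fundamental class $v\otimes v$. The others restrict to zero for degree reasons.
The fibre $(\Sigma^{2j}k)_{hC_2}$ of $r$ is $2j$-connective, so $r$ is onto in
degrees at most $2j$. This gives $r\,c_m(v)=w^mv$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $X$ be a connective $R$-module and $V=\bpi_*X$. For the standard structure,
the Bockstein on $\bpi_*P(X)=k[w]\otimes V$ is
\[
\beta(w^mv)=m\,w^{m-1}v.
\]
\end{proposition}
\begin{proof}
In $\pi_0P(R)=R/2$ we have $\iota(1)=2=0$. So $1\in k[w]$ is in the image of
$\beta$, that is, $\beta w=1$. The Leibniz rule for the action of $P(R)$ on
$P(X)$ gives
\[
\beta(w^mv)=m\,w^{m-1}v+w^m\beta(1\otimes v).
\]
It remains to show that $\beta(1\otimes v)=0$.

Let $I\subseteq k[w]\otimes V$ be the image of
$r\colon\bpi_*F(X)\to\bpi_*P(X)$. As $r$ is $R$-linear, $\beta I\subseteq I$.
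By Lemmas~\ref{lem:base} and~\ref{lem:field}, $I$ is spanned by the $w^mu$ with
$m\le|u|$. Taking $m=j=|v|$ in the displayed formula, we find that
$w^j\beta(1\otimes v)$ lies in $I$. It has degree $2j-1$, and in this degree
$I$ involves only powers $w^m$ with $m<j$. Hence $w^j\beta(1\otimes v)=0$, and
so $\beta(1\otimes v)=0$.
\end{proof}

Thus the kernel of $\beta$ has as a basis the $w^mv$ with $m$ even, and the
cokernel those with $m$ odd. By \eqref{eq:order}, if each $V_j$ is finite then
\begin{equation}\label{eq:P}
\log_2|\pi_iP(X)|=\sum_{j\le i}\dim V_j.
\end{equation}
In particular $\pi_m\Phi\cong\Z/2$ for $m\ge0$. Its generator $b_m$ satisfies
$p(b_m)=w^m$ for even $m$, and $b_m=\iota(w^m)$ for odd $m$.

\begin{corollary}\label{cor:split}
With the Frobenius structure, $\Phi\simeq\bigoplus_{n\ge0}X_n$ as an
$R$-module.
\end{corollary}
\begin{proof}
In this proof $\bpi_*\Phi$ and $\beta$ refer to the Frobenius structure. Then
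$\bpi_i\Phi=\pi_iP(k)$, which has dimension $i+1$ by \eqref{eq:P}. So
$\ker\beta_i\neq0$ for all $i\ge0$. Since $|\pi_i\Phi|=2$, it follows from
\eqref{eq:order} that $\ker\beta_i$ is one-dimensional and $\beta_{i+1}$ is
onto.

Let $e_{n,n}$ generate $\ker\beta_n$, and for $j>n$ choose successively
$e_{n,j}$ with $\beta e_{n,j}=e_{n,j-1}$. By induction on $j$, the classes
$e_{0,j},\dots,e_{j,j}$ form a basis of $\bpi_j\Phi$. Represent $\Phi$ by a
minimal free complex over the local ring $R$, so that $d\equiv0\bmod2$. Lifts
of the $e_{n,j}$ form a basis of this complex, with $de_{n,j}=2e_{n,j-1}$ and
$de_{n,n}=0$. It is therefore the sum of the resolutions of the $X_n$.
\end{proof}

\subsection{Homotopy groups of the two terms}\label{sec:groups}

\begin{proposition}\label{prop:diag}
The group $\pi_iF(X_n)$ is the direct sum of the following cyclic groups:
\begin{itemize}
\item one for each $j$ with $\max(n,\lceil i/2\rceil)\le j\le i$, of order $4$
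if $i=2j$ with $j$ even, and of order $2$ otherwise;
\item one more, of order $2$, if $i$ is odd and $i>2n$.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:field} to the basis $e_j$ of $\bpi_*X_n$. For $n\le a<b$
and $j\ge n$ put
\[
t_{a,b}=t(e_a,e_b),\qquad c_{j,m}=c_m(e_j)\quad(0\le m<j),\qquad
c_{j,j}=c_j(e_j)+\sum_{\substack{n\le a<b\\a+b=2j}}t_{a,b}.
\]
These classes form a basis of $\bpi_*F(X_n)$. We have $r\,c_{j,m}=w^me_j$. The
class $f\,c_{j,m}$ is $0$ if $m<j$ and $\sum_{a+b=2j}e_a\otimes e_b$ if $m=j$,
so by the Leibniz rule it is killed by $\beta$. It follows that
\begin{equation}\label{eq:beta}
\beta c_{j,m}=m\,c_{j,m-1},\qquad\beta t_{a,b}=t_{a-1,b}+t_{a,b-1},
\end{equation}
where $t_{n-1,b}=t_{a,a}=0$. Indeed, in each equation the two sides have the
same image under $f$, and by Proposition~\ref{prop:key} the same image
under~$r$.

The spans of the $c_{j,m}$ and of the $t_{a,b}$ are both preserved by $\beta$,
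and we apply \eqref{eq:order} to each. The class $c_{j,m}$, of degree $j+m$,
contributes only to the cokernel if $m$ is odd, and only to the kernel if $m<j$
is even. If $m=j$ is even it contributes to both, and gives a $\Z/4$. This
accounts for the first family.

On the span of the $t_{a,b}$ the Bockstein is onto, by induction on $a$ in the
identity $t_{a,b}=\beta t_{a,b+1}+t_{a-1,b+1}$. This span has dimension
$\max(0,\lceil i/2\rceil-n)$ in degree $i$. So the kernel has dimension one if
$i>2n$ is odd, and is zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
For a discrete free module $M$, \eqref{eq:sum} shows that $F(M)$ is discrete
and that $f$ identifies it naturally with $\Gamma(M)$. The functor $F$ commutes
with geometric realisations. Applying it to a levelwise free simplicial module
with realisation $X_n$ gives $\pi_iF(X_n)\cong L_i^{(n)}\Gamma(k)$, by the
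definition of the latter. Now use Proposition~\ref{prop:diag}.
\end{proof}

Fix a splitting as in Corollary~\ref{cor:split}, and write the source and
target of $r-f$ as
\[
D_i=\pi_iF(\Phi),\qquad
T_i=\pi_i(\Phi\otimes_R\Phi)=\bigoplus_{m,n\ge0}T_i^{m,n}.
\]
Here $T_i^{m,n}=\pi_i(X_m\otimes_RX_n)$ is $\Z/2$ if $m+n\le i$, and zero
otherwise. Both $D_i$ and $T_i$ vanish for $i<0$.

\begin{corollary}\label{cor:terms}
Let $i\ge0$, $h=\lceil i/2\rceil$ and $s_i=(i+1)(i+2)/2$. Then
$T_i\cong(\Z/2)^{s_i}$, and $D_i$ is a sum of $s_i+h(h+1)/2$ cyclic groups. If
$4\mid i$ then $h+1$ of these have order $4$. All others have order $2$.
\end{corollary}
\begin{proof}
The claim about $T_i$ is immediate. By \eqref{eq:sum},
\[
D_i\cong\bigoplus_n\pi_iF(X_n)\oplus\bigoplus_{m<n}T_i^{m,n}.
\]
In the first family of Proposition~\ref{prop:diag}, each $j$ with $h\le j\le i$
occurs for $n=0,\dots,j$. This gives $\sum_{j=h}^i(j+1)=s_i-h(h+1)/2$ summands,
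including the stated number of order $4$. The off-diagonal terms give
$\sum_{m=0}^{h-1}(i-2m)$ summands, which is $h(h+1)$ for even $i$ and $h^2$ for
odd $i$. For odd $i$ the second family supplies $h$ more.
\end{proof}

For $i\le6$ this agrees with the computer calculation in
\cite[Theorem 2.14]{Read}.

\subsection{The image of \texorpdfstring{$r-f$}{r-f}}

We show that elements of order $2$ already hit nearly all of $T_*$. Let
$y_n=b_n\otimes b_n$ be the generator of $T_{2n}^{n,n}$.

\begin{lemma}\label{lem:image}
Let $K\subseteq\pi_*F(X_n)$ consist of the classes $x$ with $2x=0$ and
$f(x)=0$. Then $\pi_*P(X_n)=\bigoplus_mT_*^{m,n}$ is generated by $r(K)$, the
groups $T_*^{m,n}$ with $m>n$, and, when $n$ is even, the class $y_n$.
\end{lemma}
\begin{proof}
Let $W$ be the subgroup so generated. By \eqref{eq:bock} and
Proposition~\ref{prop:key}, it suffices to find, for all $m\ge0$ and $j\ge n$,
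a class $z\in W$ such that
\begin{equation}\label{eq:z}
z=\iota(w^me_j)\quad\text{if $m$ is odd},\qquad
p(z)=w^me_j\quad\text{if $m$ is even}.
\end{equation}
Since $\beta(1\otimes e_j)=0$, we can choose $g_j\in\pi_jP(X_n)$ reducing to
$1\otimes e_j$. Multiplication by $g_j$ is a map $\Sigma^jP(R)\to P(X_n)$,
linear for the standard structures, so it commutes with $\iota$ and $p$. Hence
$b_mg_j$ satisfies \eqref{eq:z}.

Suppose $m>n$. Multiplication by $b_m$ on $\Phi\otimes_RX_n$ is induced by a
map of Frobenius modules $\Sigma^m\Phi\to\Phi$. Its components in
$X_0,\dots,X_n$ are null, because the source is $m$-connective. So
$b_mg_j\in W$. If instead $m=n=j$ is even, then $b_ng_n=y_n\in W$.

In the remaining cases $m\le j$, and $m$ is odd or less than $j$. We find $z$
in $r(K)$. Note that $\beta$ is onto on $\bpi_*G(X_n)$, by induction on $a$ in
the identity
$e_a\otimes e_b=\beta(e_a\otimes e_{b+1})+e_{a-1}\otimes e_{b+1}$. Thus for
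$G(X_n)$ the map $\iota$ is zero and $p$ is injective.

If $m$ is odd, let $x=\iota(c_{j,m})$. Then $2x=0$ and
$f(x)=\iota f(c_{j,m})=0$. If $m<j$ is even, \eqref{eq:beta} lets us choose $x$
with $p(x)=c_{j,m}$. Then $2x=\iota(c_{j,m})=\iota\beta(c_{j,m+1})=0$, and
$f(x)=0$ because $pf(x)=f(c_{j,m})=0$. In both cases $x\in K$, and $z=r(x)$
satisfies \eqref{eq:z}.
\end{proof}

Write $D_i[2]$ for the subgroup of $D_i$ killed by $2$.

\begin{proposition}\label{prop:onto}
The group $T_i$ is generated by $(r-f)(D_i[2])$ and, when $4\mid i$, the class
$y_{i/2}$.
\end{proposition}
\begin{proof}
Let $J$ be the subgroup so generated. For $x\in T_i$ we have $\tr(x)\in D_i[2]$
and $(r-f)\tr(x)=x+\tau x$. So $J$ is stable under $\tau$.

We prove by downward induction on $n$ that $J$ contains $T_i^{m,n}$ and
$T_i^{n,m}$ for all $m$. For $n>i$ these groups vanish. For a given $n$, the
inductive hypothesis puts $T_i^{m,n}$ in $J$ for $m>n$. Since $r-f$ agrees with
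$r$ on $K$, Lemma~\ref{lem:image} then puts $T_i^{m,n}$ in $J$ for every $m$.
Applying $\tau$ gives $T_i^{n,m}\subseteq J$.
\end{proof}

\begin{remark}[The discrepancy with \cite{Read}]\label{rem:error}
According to \cite[Proposition 2.21]{Read}, the image of
$r\colon\pi_iF(X_n)\to\pi_iP(X_n)$ always has order at most $2$. However, the
fibre $(X_n\otimes_RX_n)_{hC_2}$ of $r$ is $2n$-connective, so this map is onto
for $i\le2n$. For $n=1$ and $i=2$ its target is
$T_2^{0,1}\oplus T_2^{1,1}\cong(\Z/2)^2$, which disproves that proposition.

The step that fails is \cite[Lemma 2.17(i)]{Read}, which says that $r$ kills
every simplicial cycle made of off-diagonal tensors. Such tensors do vanish in
the geometric fixed points in each simplicial degree. But they do not form a
simplicial subobject, and the class of the cycle need not vanish after
realisation.
\end{remark}

\subsection{Resolving the extension problems}

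Comparison with $\mathbb F_2$ shows both that the exceptional classes $y_n$
survive and that they split off. The following is a case of
\cite[Theorem C]{DMP}; we give the proof because we need the generator.

\begin{lemma}\label{lem:F2}
For $n\ge0$ we have $\pi_{2n-1}\TCR{k}\cong\Z/2$, generated by the image of
$w^n\otimes w^n\in\pi_{2n}(\Phi_k\otimes_k\Phi_k)$ under the boundary map.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:field} to $\Phi_k$ with the basis $w^j$. The map $r-f$
kills $c_j(w^j)$, and for $m<j$ it sends
\[
c_m(w^j)\mapsto w^m\otimes w^j,\qquad
t(w^m,w^j)\mapsto w^m\otimes w^j+w^j\otimes w^m.
\]
So it is injective in odd degrees, and its cokernel in degree $2n$ has basis
$w^n\otimes w^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta_i=r-f\colon D_i\to T_i$. Theorem~\ref{thm:DMP} gives exact
sequences
\begin{equation}\label{eq:ses}
0\to\coker\delta_{i+1}\to\pi_i\TCR{R}\to\ker\delta_i\to0.
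\end{equation}
In particular the middle group vanishes for $i<-1$.

If $4\nmid i$, then $\delta_i(D_i[2])=T_i$ by Proposition~\ref{prop:onto}.
Suppose $i=2n$ with $n\ge0$ even. The map $R\to k$ sends $b_n$ to $w^n$, so by
Lemma~\ref{lem:F2} the composite
\[
\coker\delta_i\to\pi_{i-1}\TCR{R}\to\pi_{i-1}\TCR{k}\cong\Z/2
\]
is nonzero on $y_n$. By Proposition~\ref{prop:onto}, $\delta_i(D_i[2])$ has
index at most $2$ in $T_i$. Hence it equals $\operatorname{im}\delta_i$, the
index is exactly $2$, and the composite is an isomorphism. Consequently
\eqref{eq:ses} always splits. For $i\ge-1$ its left term is $\Z/2$ if
$i\equiv3\bmod4$, and zero otherwise. This settles $i=-1$.

In every degree $D_i[2]\to\operatorname{im}\delta_i$ is a surjection of
$\mathbb F_2$-vector spaces. A section of it gives
$D_i\cong\ker\delta_i\oplus\operatorname{im}\delta_i$. For $i\ge0$ the image is
$(\Z/2)^{s_i-1}$ if $4\mid i$, and $(\Z/2)^{s_i}$ otherwise. Cancelling it from
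the description of $D_i$ in Corollary~\ref{cor:terms} leaves
\[
\ker\delta_i\cong
\begin{cases}
(\Z/4)^{h+1}\oplus(\Z/2)^{h(h-1)/2}&\text{if }4\mid i,\\
(\Z/2)^{h(h+1)/2}&\text{otherwise.}
\end{cases}
\]
Adding the left term of \eqref{eq:ses} gives the theorem.
\end{proof}

\section{Asymptotic growth}\label{sec:growth}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
By Theorem~\ref{thm:main}, $\log_2|\pi_i\TCR{R}|$ exceeds $h(h+1)/2$ by $0$,
$1$ or $h+1$. It therefore lies between $h(h+1)/2$ and $(h+1)(h+2)/2$. Now use
$i/2\le h\le(i+1)/2$.
\end{proof}

\begin{remark}
Read's original bounds need only Sections~\ref{sec:decomp}
and~\ref{sec:groups}. By \eqref{eq:ses}, the order of $\pi_i\TCR{R}$ lies
between $|D_i|/|T_i|$ and $|D_i|\,|T_{i+1}|$. Corollary~\ref{cor:terms} gives
\[
i(i+2)/8\le\log_2(|D_i|/|T_i|)\le(i+2)(i+4)/8.
\]
Since $s_i+s_{i+1}=(i+2)^2$, the logarithm of the order lies between $i(i+2)/8$
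and $(i+2)(9i+20)/8$.
\end{remark}

\phantomsection
\end{document}
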